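\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\theoremstyle{definition}
\newtheorem{exo}[propn]{Example}
\newtheorem{rem}[propn]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\bexp}{\overline{\exp}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\tw}{Tw}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Homothetic foliations and normal holonomy]
{Homothetic foliations, normal holonomy and the Weinstein construction}
\author{Claude}
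\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C12, 53C29, 53C55}
\keywords{K\"ahler metric, homothetic foliation, totally geodesic foliation,
holonomy bundle, Weinstein construction}

\begin{abstract}
We give a short proof of the Nagy--Ornea classification of compact K\"ahler
manifolds with a totally geodesic, holomorphic, homothetic foliation. The base
of the Weinstein model is found in the zero set of a Killing field, the
principal bundle is the holonomy bundle of its normal connection, and the
covering map is given by an explicit formula. The integrality assumption on the
twist class is not needed. The local factorisation theorem for non-holomorphic
foliations is derived from one Codazzi equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Consider a foliation $\F$ of a Riemannian manifold $(Z,g)$, with tangent
distribution $D_+$ and normal distribution $D_-$. Following Vaisman \cite{Va},
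$\F$ is \emph{conformal} if there is a $1$-form $\theta$ with $\theta(D_-)=0$,
the Lee form, such that
\[
(\Li_Vg)(X,Y)=\theta(V)\,g(X,Y),\qquad V\in\Gamma(D_+),\quad X,Y\in D_-.
\]
It is \emph{homothetic} if $d\theta=0$ and \emph{Riemannian} if $\theta=0$.
Suppose that $(Z,g,J)$ is K\"ahler and that the leaves are complex. Then $\F$ is
\emph{holomorphic} if $(\Li_VJ)TZ\subseteq D_+$ for all $V\in\Gamma(D_+)$. As in
\cite{NO}, TGHH stands for totally geodesic, holomorphic and homothetic.

Homothetic foliations by complex curves were described locally by Chiossi and
Nagy \cite{CN}. Jelonek \cite{Je} classified the TGHH ones on compact simply
connected manifolds. For leaves of any dimension the classification is due to
Nagy and Ornea \cite{NO}. Our purpose is to prove their theorem more simply, and
with one hypothesis fewer.

\subsection{The global classification}
The models come from Weinstein's construction of symplectic bundles \cite{We}. A
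K\"ahler manifold $N$ with an isometric Hamiltonian circle action is attached, as
a fibre, to a circle bundle $P$ polarising a K\"ahler manifold $M$. If the
K\"ahler form of $M$ is exact there is a variant on $M\times N$, the local
Weinstein construction, for which the flow on $N$ need not be periodic. Both are
recalled in Subsection \ref{models}.

For a TGHH foliation of a compact manifold we shall see that $\theta=d\ln z$ with
$z>0$, and that $z^{-1}\om_-$ is closed, where $\om_-$ is the $D_-$-component of
the K\"ahler form. The ray spanned by $[z^{-1}\om_-]$ is the \emph{twist class}
$\tw(\F)$.

\begin{thm}\label{main}
Let $\F$ be a $\mathrm{TGHH}$ foliation of a compact connected K\"ahler manifold
$Z$. If $\F$ is Riemannian, then $Z$ is locally a K\"ahler product. Otherwise
there are complete simply connected K\"ahler manifolds $M$ and $N$ such that the
universal cover $\tZ$, with the induced K\"ahler structure and foliation,
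satisfies one of the following.
\begin{itemize}
\item[(i)] The pull-back of $\tw(\F)$ is non-zero, $M$ is polarised by a circle
bundle $P$, and $\tZ=P\times_{\mathbb S^1}N$ is given by the Weinstein
construction.
\item[(ii)] The pull-back of $\tw(\F)$ is zero, the K\"ahler form of $M$ is exact,
and $\tZ=M\times N$ is given by the local Weinstein construction.
\end{itemize}
Case \textup{(ii)} does not occur when $Z$ is simply connected.
\end{thm}

This is \cite[Theorem 1.2]{NO} without the assumption that $\tw(\F)$ is integral,
which is a real restriction (Example \ref{irrational}). The proof is completed in
Subsection \ref{cover}, and the action of $\pi_1(Z)$ is described in Proposition
\ref{deck}. In real codimension at least $4$ it suffices to assume that $\F$ is
conformal instead of homothetic (Proposition \ref{exact}). In real codimension $2$
homothety is needed to define $\tw(\F)$, is assumed in \cite[Section 5]{NO}, and
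cannot be omitted (Example \ref{codim2}).

\subsection{Non-holomorphic foliations}
The second classification result of Nagy and Ornea, \cite[Theorem 1.3]{NO}, is
local and does not require holomorphy.

\begin{thm}\label{factor}
Let $\F$ be a totally geodesic homothetic foliation with complex leaves on a
K\"ahler manifold $Z$. Locally, the conformal submersion $Z\to Q=Z/\F$ is a
composition $\pi_1\circ\pi_2$, where
\begin{itemize}
\item[(i)] $\pi_1:Z_1\to Q$ is a Riemannian submersion from a K\"ahler manifold,
with totally geodesic complex fibres;
\item[(ii)] $\pi_2:Z\to Z_1$ is a holomorphic conformal submersion with totally
geodesic fibres, given by the local Weinstein construction.
\end{itemize}
\end{thm}

It is proved in Section \ref{local}, which plays no part in the proof of Theorem
\ref{main}.

\subsection{The method and its relation to earlier work}
In \cite{NO} the field $K=-J\grad z$ is shown to be Killing by prolonging a
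differential system for an intrinsic torsion tensor. Integrality of $\tw(\F)$ then
provides a circle bundle over $Z$. A twisted metric on this bundle is proved to be
reducible, and de Rham's theorem splits its universal cover into a Sasakian and a
K\"ahler factor. To return to $\tZ$ one has to split the isometry group, lift the
circle action, and prove that the lift is free and proper on the Sasakian factor.

We need none of these steps, because the base can be seen inside $Z$. The
curvature of $D_+$ in the directions of $D_-$ is a multiple of $\nabla K$, which
shows at once that $K$ is Killing. Where $K$ vanishes, $D_-$ is integrable, and we
take for $M$ the universal cover of one integral manifold. By the same curvature
formula, the holonomy group of its normal bundle is the linearised flow of $K$.
The holonomy bundle is then the required $P$, and moving one leaf along horizontal
geodesics gives the covering map onto $Z$.

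Several ingredients are known. The structure equation for $\om_-$, the proof of
Proposition \ref{exact}(i), the field $K$ and the auxiliary metric $\bar g$ are
from \cite{NO}, where a zero of $K$ is also used, for the freeness just mentioned.
The bracket formula in Lemma \ref{structure} is the curvature identity of minimal
coupling \cite{GLS}. That horizontal transport is an isometry between totally
geodesic leaves goes back to Hermann \cite{He} and, for foliations, to Blumenthal
and Hebda \cite{BH}; Lemma \ref{move} is an easy case of this. Derdzi\'nski and
Maschler \cite{DM} reconstruct certain K\"ahler manifolds from the normal bundle of
a critical manifold of a Killing potential, and \cite{Je} relies on their method.
In Section \ref{local}, the tensor $\Psi$ and the idea that it is parallel for a
modified connection are from \cite{NO}, with a Riemannian precursor in \cite{Na};
only the calculation is shortened. The proofs of both theorems quote nothing but
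textbook results.

\section{Complex conformal foliations}\label{foliations}

Throughout, $(Z,g,J)$ is a connected K\"ahler manifold with K\"ahler form
$\om=g(J\cdot,\cdot)$ and Levi-Civita connection $\nabla$. The leaves of $\F$ are
complex, of complex dimension $n\ge1$ and codimension $m\ge1$. Vectors in $D_+$ are
called vertical and vectors in $D_-$ horizontal. The subscripts $\pm$ denote the
corresponding components.

A \emph{chart} is a submersion $q:\mathcal U\to B$ from an open subset of $Z$ whose
fibres, the plaques, are connected integral manifolds of $D_+$. A horizontal field
$X$ is \emph{basic} if $[V,X]$ is vertical for every vertical $V$. Equivalently,
$X$ is locally the lift of a vector field on the base of a chart.

\subsection{The structure equations}
Let $\F$ be holomorphic and conformal. By holomorphy, $JX$ is basic whenever $X$ is.
Hence, for $X,Y$ basic and $V$ vertical,
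\begin{equation}\label{scale}
V\big(g(X,Y)\big)=\theta(V)\,g(X,Y),\qquad V\big(\om(X,Y)\big)=\theta(V)\,\om(X,Y).
\end{equation}

\begin{lemma}\label{structure}
For horizontal fields $X,Y$ we have $[X,Y]_+=-\om(X,Y)J\theta^\sharp$. Moreover
$d\om_-=\theta\wedge\om_-$.
\end{lemma}

\begin{proof}
The first identity is tensorial, so we may take $X,Y$ basic. It then follows from
\eqref{scale} and
\[
0=d\om(V,X,Y)=V\big(\om(X,Y)\big)-\om([X,Y],V).
\]
Again by \eqref{scale}, $V\hook d\om_-=\Li_V\om_-=\theta(V)\om_-$ for vertical $V$.
On three horizontal vectors both $\theta\wedge\om_-$ and $d\om_-=-d\om_+$ vanish.
\end{proof}

\begin{propn}\label{exact}
Let $\F$ be holomorphic and conformal.
\begin{itemize}
\item[(i)] If $m\ge2$, then $\theta$ is closed.
\item[(ii)] If $Z$ is compact and $\theta$ is closed, then $\theta$ is exact.
\end{itemize}
\end{propn}

\begin{proof}
(i) Lemma \ref{structure} gives $d\theta\wedge\om_-=0$, so
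$(V\hook d\theta)\wedge\om_-=0$ for vertical $V$. As $\om_-$ has rank at least $4$,
this forces $V\hook d\theta=0$. For horizontal $X,Y$ we have
$d\theta(X,Y)=-\theta([X,Y])=\om(X,Y)\,\theta(J\theta^\sharp)=0$.

(ii) Since $\theta\wedge\om_+^n=0$, the form $\theta\wedge\om^{m+n-1}$ is a constant
multiple of
\[
m\,\theta\wedge\om_-^m\wedge\om^{n-1}=d(\om_-^m\wedge\om^{n-1}).
\]
By the Hard Lefschetz theorem \cite[Chapter 0]{GH}, multiplication by
$[\om]^{m+n-1}$ is injective on $H^1(Z,\bbR)$. Thus $[\theta]=0$.
\end{proof}

\subsection{Totally geodesic leaves}\label{tg}
Now let $\F$ be TGHH, with $\theta=d\ln z$. Then $\grad z$ is vertical. Put
\[
K=-J\grad z,\qquad \sigma=z^{-1}\om_-,\qquad \bar g=g_++z^{-1}g_-,
\]
so that $K\hook\om=dz$ and, by Lemma \ref{structure}, $d\sigma=0$. By \eqref{scale}
the functions $\bar g(X,Y)$ and $\sigma(X,Y)$ are constant on plaques when $X,Y$
are basic. So the base of each chart is K\"ahler, with K\"ahler form induced by
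$\sigma$, and the chart is a holomorphic Riemannian submersion for $\bar g$.

Let $\nabla^+$ be the unitary connection on $D_+$ obtained by projecting $\nabla$,
with curvature $R^+(X,Y)=[\nabla^+_X,\nabla^+_Y]-\nabla^+_{[X,Y]}$. As the leaves
are totally geodesic, differentiation along a vertical vector preserves both $D_+$
and $D_-$.

\begin{lemma}\label{curvature}
Let $X,Y$ be basic and $V$ vertical. Then
\begin{itemize}
\item[(i)] $[X,Y]_+=\sigma(X,Y)K$, \ $[X,V]=\nabla^+_XV$ \ and \ $[X,K]=0$;
\item[(ii)] $R^+(X,Y)V=-\sigma(X,Y)\nabla_VK$;
\item[(iii)] $K$ is a holomorphic Killing field.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first identity is Lemma \ref{structure}. The second holds because $[X,V]$ is
vertical and $\nabla_VX$ is horizontal. Finally
$g(\nabla_X\grad z,V)=g(\nabla_V\grad z,X)=0$, so $[X,K]=\nabla^+_XK=0$.

(ii) The field $[X,Y]_-$ is basic and $\sigma(X,Y)$ is constant on plaques. By (i)
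and the Jacobi identity,
\[
R^+(X,Y)V=\big[[X,Y],V\big]-\big[[X,Y]_-,V\big]-\nabla_{[X,Y]_+}V
=\sigma(X,Y)\big([K,V]-\nabla_KV\big).
\]

(iii) As $R^+(X,JX)$ is skew-symmetric, (ii) shows that $\Li_Kg$ vanishes on
$D_+\times D_+$. It vanishes on $D_-\times D_+$ because $[K,X]=0$ and $[K,V]$ is
vertical, and on $D_-\times D_-$ because $\theta(K)=0$. Since also $\Li_K\om=0$, the
field $K$ is holomorphic.
\end{proof}

\section{Global characterisation of the Weinstein construction}\label{global}

\subsection{The models}\label{models}
Let $G$ be $\bbR/\bbZ$ or $\bbR$, and consider the following data:
\begin{itemize}
\item a K\"ahler manifold $M$ and a principal $G$-bundle $p:P\to M$ with a
connection form $\Theta$ such that $-d\Theta=p^*\om_M$;
\item a K\"ahler manifold $N$ with a $G$-action $(\varphi_t)$ by holomorphic
isometries, whose generator $K_N$ satisfies $K_N\hook\om_N=dz_N$ for a function
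$z_N>0$.
\end{itemize}
Let $\hZ=P\times_GN$ be the quotient of $P\times N$ by
$(u\cdot t,x)\sim(u,\varphi_tx)$. Its tangent space at $[u,x]$ is identified with
$\ker\Theta_u\oplus T_xN=T_{p(u)}M\oplus T_xN$, and is given the metric and complex
structure
\begin{equation}\label{model}
z_N(x)\,g_M+g_N,\qquad J_M+J_N.
\end{equation}
The K\"ahler form pulls back to $\om_N-d(z_N\Theta)$, and $\hZ$ is foliated by the
fibres of $\pi:\hZ\to M$. For $G=\bbR/\bbZ$ this is the \emph{Weinstein
construction}, and $P$ is said to polarise $M$.

Suppose $P$ has a section, and let $\alpha$ be the pull-back of $\Theta$ by it. Then
$\om_M=-d\alpha$ and $\hZ=M\times N$. The summand $TM$ in \eqref{model} becomes the
distribution $\{X-\alpha(X)K_N:X\in TM\}$, and the K\"ahler form becomes
$\om_N-d(z_N\alpha)$. This is the \emph{local Weinstein construction}; it makes
sense even when $K_N$ is incomplete.

\subsection{Moving a leaf}\label{leaf}
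In Subsections \ref{leaf}--\ref{cover}, $Z$ is compact and $\F$ is TGHH. By
Proposition \ref{exact} the objects of Subsection \ref{tg} are defined on all of
$Z$. Choose a minimum point $o$ of $z$, so that $K(o)=0$.

Let $\iota:N\to Z$ be the universal cover of the leaf through $o$, with base point
also written $o$. Leaves of a foliation of a compact manifold are complete, so $N$
is a complete K\"ahler manifold. Let $z_N$ and $K_N$ be the lifts of $z$ and $K$.
The flow $(\varphi_t)$ of $K_N$ consists of holomorphic isometries that preserve
$z_N$ and fix $o$.

Call a smooth map $f:N\to Z$ \emph{admissible} if $z\circ f=z_N$ and $df$ maps each
$T_xN$ unitarily onto $D_+$. Thus $\iota$ is admissible, and $f\circ\varphi_t$ is
admissible whenever $f$ is. An admissible map sends geodesics to geodesics, so it is
determined by $f(o)$ and $df_o$.

Let $f$ be admissible and let $\xi$ be a horizontal vector at $f(o)$. A basic field
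is determined along a plaque by its value at one point, which is arbitrary. As $N$
is simply connected, $\xi$ therefore extends uniquely to a field $\xi^f$ along $f$
that is locally the restriction of a basic field. By Subsection \ref{tg},
\begin{equation}\label{bott}
\xi\mapsto\xi^f(x)\ \text{ is complex linear and preserves }\bar g,\qquad x\in N.
\end{equation}
Write $\bexp$ for the exponential map of the complete metric $\bar g$.

\begin{lemma}\label{move}
For every $t\in\bbR$ the map $f_t(x)=\bexp\big(t\,\xi^f(x)\big)$ is admissible. For
every $v\in T_xN$, the field $df_t(v)$ along $t\mapsto f_t(x)$ is
$\nabla^+$-parallel.
\end{lemma}

\begin{proof}
In a Riemannian submersion, a geodesic with horizontal initial velocity stays
horizontal and projects to a geodesic \cite[Chapter 9]{Be}. So the curves
$t\mapsto f_t(x)$ are horizontal, and in particular $z\circ f_t=z_N$.

Fix $x$ and cut a bounded segment of this curve, starting at $t=0$, into arcs that
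lie in charts. For $y$ near $x$, the geodesics $t\mapsto f_t(y)$ all have the same
projection in the first chart, because the projections have the same initial point
and velocity. At the end of the first arc they therefore lie in one plaque, with
velocities given by one basic field. The argument then repeats in the next chart.
Hence each $f_t$ maps a neighbourhood of $x$ into a plaque, and $df_t(v)$ is
vertical.

Since $\nabla$ is torsion-free, $\nabla_{\partial_t}\,df_t(v)=\nabla_v\,\partial_tf_t$.
The right-hand side is the derivative of a horizontal field along a leaf, so it is
horizontal. Thus $df_t(v)$ is $\nabla^+$-parallel. As $\nabla^+$ is unitary, so is
$df_t$.
\end{proof}

\subsection{The base and its holonomy bundle}\label{base}
Assume from now on that $\theta$, and hence $K$, is not identically zero. The
component $Z_0$ through $o$ of the zero set of the Killing field $K$ is a compact
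submanifold \cite{Ko}. Basic fields commute with $K$, so they are tangent to $Z_0$.
By Lemma \ref{curvature}(i), $D_-$ is integrable on $Z_0$. Let $s:M\to Z$ be the
universal cover of its leaf through $o$.

With the metric $g_M=s^*\bar g$, the manifold $M$ is complete and K\"ahler, and
$\om_M=s^*\sigma$. We identify $TM$ with $s^*D_-$. Its composition with any chart
being a local isometry, $s$ maps geodesics of $M$ to horizontal
$\bar g$-geodesics.

On the normal bundle $s^*D_+$ consider the endomorphism $AV=\nabla_VK=[V,K]$. By
Lemma \ref{curvature}(i),
\[
\nabla^+_X(AV)=\big[X,[V,K]\big]=\big[[X,V],K\big]=A\nabla^+_XV,
\]
so $A$ is parallel. Its value $A_o$ on $T_oN$ satisfies $(d\varphi_t)_o=e^{tA_o}$.
Moreover $A_o\neq0$. Indeed $K$ vanishes along $M$, so otherwise the Killing field
$K$ would have zero $1$-jet at $o$ and would vanish identically.

Let $P$ be the set of unitary maps from $T_oN$ to the fibres of $s^*D_+$ that are
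obtained from $u_0=d\iota_o$ by parallel transport along paths in $M$. We use the
holonomy theorem \cite[Chapter II, Theorems 4.2, 7.1, 8.1]{KN}: \emph{$P$ is a
principal bundle over $M$ whose structure group $G$ is the holonomy group; the
connection reduces to $P$; the Lie algebra of $G$ is spanned by the values of the
curvature form on $P$; and $G$ is connected when $M$ is simply connected.}

\begin{propn}\label{holonomy}
The holonomy group is $G=\{e^{tA_o}:t\in\bbR\}$, and it acts on $N$ through
$(\varphi_t)$. The connection form on $p:P\to M$ is $\Theta\otimes A_o$, where
$-d\Theta=p^*\om_M$.
\end{propn}

\begin{proof}
As $A$ is parallel, $u^{-1}Au=A_o$ for all $u\in P$. By Lemma \ref{curvature}(ii)
the curvature form on $P$ is therefore $-p^*\om_M\otimes A_o$. This determines $G$
and, since $G$ is abelian, $d\Theta$. If $e^{tA_o}=1$, the isometry $\varphi_t$
fixes $o$ to first order and is the identity. So the action of $G$ on $N$ is well
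defined.
\end{proof}

We write $u\cdot t=u\circ e^{tA_o}$. After multiplying $z$ by a positive constant,
the parameter $t$ identifies $G$ with $\bbR/\bbZ$ or with $\bbR$. We now have all
the data of Subsection \ref{models}, and we form $\hZ=P\times_GN$.

\subsection{The covering map}\label{cover}

\begin{propn}\label{map}
Each $u\in P$ is the differential at $o$ of a unique admissible map $f_u$. The
formula $\Phi[u,x]=f_u(x)$ defines a holomorphic local isometry $\Phi:\hZ\to Z$
which maps the fibres of $\pi$ into leaves of $\F$.
\end{propn}

\begin{proof}
For $u\in P$ and $\xi\in T_{p(u)}M$, let $u_\xi$ be the parallel transport of $u$
along the geodesic $\exp(\tau\xi)$, $0\le\tau\le1$. If $f_u$ exists, then by Lemma
\ref{move} so does $f_{u_\xi\cdot t}$, namely
\begin{equation}\label{formula}
f_{u_\xi\cdot t}(x)=\bexp\big(\xi^{f_u}(\varphi_tx)\big).
\end{equation}
Now $f_{u_0}=\iota$ exists, and by completeness of $M$ every element of $P$ has the
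form $(u_0)_\xi\cdot t$. Hence $f_u$ exists for all $u$.

The remaining claims can be read off \eqref{formula}. The map
$(\xi,t)\mapsto u_\xi\cdot t$ is a local parametrisation of $P$ at $u$, so $f_u(x)$
is smooth in $(u,x)$. Taking $\xi=0$ gives $f_{u\cdot t}(x)=f_u(\varphi_tx)$, so
$\Phi$ is well defined. Its differential at $[u,x]$ is
\[
T_{p(u)}M\oplus T_xN\longrightarrow D_-\oplus D_+,\qquad
(\xi,v)\longmapsto\xi^{f_u}(x)+df_u(v).
\]
By \eqref{bott} and admissibility this map is complex linear, and the image of
$(\xi,v)$ has squared $g$-length $z_N(x)\,g_M(\xi,\xi)+g_N(v,v)$, as in
\eqref{model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\theta=0$, then $D_-$ is integrable by Lemma \ref{structure}, and totally
geodesic because $\Li_Vg=0$ on $D_-$. So $D_+$ and $D_-$ are parallel and $Z$ is
locally a K\"ahler product.

Otherwise consider $\Phi:\hZ\to Z$. Since $G$ fixes $o$, the distance from $o$ in
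$N$ defines a function $\rho$ on $\hZ$. By \eqref{model} and $z_N\ge z(o)>0$, both
$\pi$ and $\rho$ are Lipschitz. A bounded subset of $\hZ$ thus lies in
$\pi^{-1}(C)\cap\{\rho\le r\}$ for some $r$ and some compact $C\subseteq M$. This
set is compact, being a bundle over $C$ whose fibre is a closed ball of $N$. So
$\hZ$ is complete, and the local isometry $\Phi$ is a covering. As $M$ and $N$ are
simply connected, so is $\hZ$. Therefore $\hZ=\tZ$.

We have $\Phi^*\sigma=\pi^*\om_M$, and $\pi$ has the section $p(u)\mapsto[u,o]$.
Hence the pull-back of $\tw(\F)$ vanishes if and only if $\om_M$ is exact. If
$\om_M$ is not exact, then $P$ has no section. Principal $\bbR$-bundles are trivial,
so $G=\bbR/\bbZ$ and (i) holds. If $\om_M=-d\alpha$, then $\Theta-p^*\alpha$ is a
flat connection over the simply connected manifold $M$. It has a parallel section,
which gives (ii). Finally, if $Z$ is simply connected then $\hZ$ and $M$ are
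compact, so $\om_M$ is not exact.
\end{proof}

\begin{rem}
For $\theta=0$ the same proof runs with $G$ trivial and gives $\tZ=M\times N$. When
$\tw(\F)$ is integral, this is the Weinstein construction for the trivial circle
action on $N$.
\end{rem}

\subsection{The fundamental group and two examples}
In the non-Riemannian case the deck transformations act diagonally, as in
\cite[Section 5]{NO}.

\begin{propn}\label{deck}
Every deck transformation $\gamma$ of $\Phi$ has the form
$[u,x]\mapsto[\gamma_Pu,\gamma_Nx]$. Here $\gamma_P$ is an automorphism of
$(P,\Theta)$ covering a holomorphic isometry of $M$, and $\gamma_N$ is a holomorphic
isometry of $N$ commuting with $G$.
\end{propn}

\begin{proof}
The map $\gamma$ preserves $g$, $J$, $z$ and $D_\pm$, so it induces a holomorphic
isometry of $M$. Over a simply connected base, $G$-connections with the same
curvature are isomorphic. So this isometry lifts to an automorphism $\gamma_P$ of
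$(P,\Theta)$. Write $\gamma[u,x]=[\gamma_Pu,\gamma_ux]$, where $\gamma_u$ is a
holomorphic isometry of $N$ preserving $z_N$, hence $K_N$. Both $\gamma$ and
$\gamma_P$ preserve horizontal curves, so $\gamma_u$ is constant when $u$ moves
horizontally. Any two points of $P$ are joined by a horizontal path.
\end{proof}

\begin{exo}\label{irrational}
Apply the Weinstein construction to a flat polarised abelian surface $T$, with fibre
$\mathbb P^1$. Choose a parallel complex line field $\ell$ on $T$ which is not
rational with respect to the lattice, and let $\F$ be the preimage of the foliation
tangent to $\ell$. It is holomorphic and homothetic, with Lee form $d\ln z$. It is
totally geodesic, since lifts of parallel fields in $\ell^\perp$ preserve $z$ and
the fibre metric, and commute with lifts of parallel fields in $\ell$. On a section
of $Z\to T$ the form $\sigma$ restricts to a constant form with kernel $\ell$. So
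$\tw(\F)$ is not integral.
\end{exo}

\begin{exo}\label{codim2}
On a compact Riemann surface $\Sigma$ take a $1$-form $\alpha$ with
$-d\alpha=h\,\om_\Sigma$ and $h\not\equiv0$. In the local Weinstein construction on
$\Sigma\times\mathbb P^1$, replace $z_Ng_M$ by $(k+hz_N)g_\Sigma$, with $k$ a large
constant. The result is K\"ahler, with K\"ahler form
$k\om_\Sigma+\om_N-d(z_N\alpha)$. The fibres form a totally geodesic, holomorphic,
conformal foliation with Lee form $h\,dz_N/(k+hz_N)$. This form vanishes on the
fibres over the zeros of $h$, but not identically, which cannot happen in the
models of Theorem \ref{main}.
\end{exo}

\section{Local structure and factorisation}\label{local}

In this section $Z$ need not be compact.

\subsection{The holomorphic case}

\begin{propn}\label{locmodel}
A K\"ahler manifold with a $\mathrm{TGHH}$ foliation is given, near each point, by
the local Weinstein construction.
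\end{propn}

\begin{proof}
Take a chart on which $\theta=d\ln z$ and $\om_B=-d\alpha$. For a vector field $X$
on $B$ with basic lift $X^h$, put $X'=X^h+\alpha(X)K$. Lemma \ref{curvature}(i) gives
\[
[X',Y']=[X,Y]'+(\om_B+d\alpha)(X,Y)K=[X,Y]'.
\]
So the fields $X'$ span a foliation complementary to $\F$. After shrinking, the
chart becomes a product $B\times N$ in which $X'=(X,0)$. By Lemma \ref{curvature},
$X'$ preserves $z$ and the metric and complex structure of the plaques. These data,
and hence $K$, are therefore pulled back from $N$. Finally $X^h=X'-\alpha(X)K$,
$JX^h=(J_BX)^h$ and $g(X^h,X^h)=z\,g_B(X,X)$, as required.
\end{proof}

\subsection{Factorisation}
Let $\F$ be totally geodesic and homothetic, with complex leaves. Extend tensors
and connections complex linearly, and let $\nabla^c=\nabla^+\oplus\nabla^-$ be the
projection of $\nabla$ onto $D_+\oplus D_-$. Below, $W$ is a section of $D_+^{1,0}$,
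the fields $X,Y$ are sections of $D_-^{0,1}$, and $U$ is arbitrary. For vertical $V$
put
\[
\Psi_V(X,Y)=g(\nabla_XV,Y).
\]
This depends only on $V^{1,0}$, and is skew-symmetric in $X,Y$ by conformality.
Extend $\Psi_V$ to a $2$-form vanishing on $D_+$ and $D_-^{1,0}$. Then
\begin{equation}\label{second}
g(\nabla_UW,Y)=\theta(W)\,g(U,Y)+\Psi_W(U,Y).
\end{equation}
Indeed, both sides vanish for vertical $U$. For $U\in D_-^{0,1}$ this is the
definition of $\Psi$. For $U\in D_-^{1,0}$ it is the conformality equation, since
$g(\nabla_YW,U)=0$ by type.

\begin{lemma}\label{codazzi}
We have $(\nabla^c_U\Psi)_W+\theta(W)\Psi_{U_+}+\theta(U^{0,1})\Psi_W=0$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $C_U$. We compute at a point where $\nabla^c$ of each of
$U,W,X,Y$ vanishes. There $[X,W]$ is horizontal, so $d\theta=0$ gives
$X(\theta(W))=0$. Also $[U,X]_-=-(\nabla_XU_+)_-$. Hence
$g([U,X],Y)=-\Psi_{U_+}(X,Y)$ and, by the conjugate of \eqref{second},
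$[U,X]_-^{0,1}=-\theta(U^{0,1})X$. With $R$ the curvature of $\nabla$, substituting
\eqref{second} into the Codazzi equation yields
\begin{align*}
g(R(U,X)W,Y)&=U\big(g(\nabla_XW,Y)\big)-X\big(g(\nabla_UW,Y)\big)-g(\nabla_{[U,X]}W,Y)\\
&=C_U(X,Y)-(\nabla^c_X\Psi)_W(U,Y).
\end{align*}
Since $g$ is K\"ahler, $R(X,Y)=0$. By the Bianchi identity, the left-hand side is
therefore symmetric in $X,Y$. If $U$ is vertical or lies in $D_-^{1,0}$, the last
term vanishes; then $C_U$ is both symmetric and skew-symmetric, so $C_U=0$. If
$U\in D_-^{0,1}$, the left-hand side vanishes and the equation reads
$C_U(X,Y)=C_X(U,Y)$. A tensor that is symmetric in its first two arguments and
skew-symmetric in its last two is zero.
\end{proof}

\begin{propn}\label{kernel}
The spaces $D_+^1=\{V\in D_+:\Psi_V=0\}$ form the tangent distribution of a
$\mathrm{TGHH}$ foliation with Lee form $\theta$.
\end{propn}

\begin{proof}
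Lemma \ref{codazzi} says that $W\mapsto\Psi_W$ is a parallel bundle map, if
$D_+^{1,0}$ carries the connection $\nabla^+_UW-\theta(W)U_+^{1,0}$ and $2$-forms
carry the connection $\nabla^c_U+\theta(U^{0,1})$. Its kernel is thus a parallel
subbundle. If $W$ is a section of the kernel, then
$(\nabla_UW)_-=\theta(W)U_-^{1,0}$ by \eqref{second}. So
$\nabla_UW-\theta(W)U^{1,0}$ lies in the kernel. In real terms, for all
$V\in\Gamma(D^1_+)$ and $U\in TZ$,
\begin{equation}\label{congr}
\nabla_UV\equiv\tfrac12\big(\theta(V)U-\theta(JV)JU\big)\mod D_+^1.
\end{equation}
Taking $U\in D^1_+$ shows that $D_+^1$ is integrable and totally geodesic. It is
holomorphic because $(\Li_VJ)U=J\nabla_UV-\nabla_{JU}V\equiv0$. On $(D_+^1)^\perp$,
\eqref{congr} gives $\Li_Vg=\theta(V)g$. Finally
$2\Psi_{\theta^\sharp}(X,Y)=d\theta(X,Y)=0$, so $\theta^\sharp\in D_+^1$ and
$\theta$ vanishes on $(D_+^1)^\perp$.
\end{proof}

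\begin{proof}[Proof of Theorem \ref{factor}]
Locally write $\theta=d\ln z$, and let $Q$ and $Z_1$ be the leaf spaces of $D_+$ and
$D_+^1$, with the metrics induced by $z^{-1}g$. Since $D_+^1\subseteq D_+$, the map
$Z\to Q$ factors through $\pi_2:Z\to Z_1$. By Propositions \ref{kernel} and
\ref{locmodel}, $(Z_1,g_1)$ is K\"ahler and $\pi_2$ satisfies (ii). Both quotient
maps have the same conformal factor, so $\pi_1:Z_1\to Q$ is Riemannian. Its fibres
are tangent to $d\pi_2(D_+)$, hence complex.

Let $\xi$ and $\xi_1$ be the horizontal lifts to $Z$ and $Z_1$ of a vector field on
$Q$; they are $\pi_2$-related. Let $V_1,V_1'$ be $\pi_1$-vertical fields, with
$\pi_2$-horizontal lifts $V,V'\in\Gamma(D_+)$. Since $dz(\xi)=0$ and $\F$ is totally
geodesic,
\[
(\Li_{\xi_1}g_1)(V_1,V_1')\circ\pi_2=z^{-1}(\Li_\xi g)(V,V')=0.
\]
So the fibres of $\pi_1$ are totally geodesic.
\end{proof}

\begin{rem}
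The larger foliation of \cite[Section 2.4]{NO}, whose leaves are themselves of
Weinstein type, is obtained in the same way. By Lemma \ref{codazzi}, the common
kernel $D^1_-\subseteq D_-$ of the forms $\Psi_V$ is a $\nabla^-$-parallel
subbundle. For a $(0,1)$-section $Y$ of it, \eqref{second} gives
$(\nabla_UY)_+=-g(U,Y)(\theta^\sharp)^{0,1}$. Hence \eqref{congr} also holds with
$D_+^1$ replaced by $D_+^1\oplus D_-^1$, so this distribution is TGHH. On each of
its leaves $D^1_+$ still satisfies \eqref{congr}, and Proposition \ref{locmodel}
applies.
\end{rem}

\end{document}
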